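\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\makeatletter
\renewcommand{\thesubsection}{\thesection(\@roman\c@subsection)}
\makeatother
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\RP}{\R\mathrm P}
\newcommand{\CP}{\C\mathrm P}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
\newcommand{\U}{\mathrm U}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\X}{\tilde X}
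\newcommand{\Rt}{\tilde\R}

\begin{document}
\title[Diagonalization and realization with local coefficients]{Diagonalization and realization of intersection forms with local coefficients of $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\o yshov and Nakamura extended Donaldson's diagonalization theorem, under additional hypotheses, to intersection forms with coefficients in a $\Z$-bundle $l$. We show that the extension is false in general: every unimodular form is an intersection form with local coefficients of a closed smooth $4$-manifold. On the other hand, we prove that a negative definite form is diagonal if the cube of the twisted Euler class of $l$ vanishes, or if the manifold has $b_+\le 2$, and that both conditions are sharp. The second criterion follows from a $10/8$-type inequality which needs no assumption on $w_2$.
\end{abstract}
\keywords{4-manifold, intersection form, local coefficients, Seiberg-Witten equations}
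\subjclass[2020]{57K41, 57K40}
\maketitle

\section{Introduction}\label{sec:intro}

K.~Fr\o yshov \cite{Froyshov} and N.~Nakamura \cite{N} proved versions of Donaldson's theorem on definite $4$-manifolds \cite{D1,D2} for cohomology with coefficients in a bundle of infinite cyclic groups. Each version carries an additional hypothesis, and Fr\o yshov left open whether any hypothesis is needed (\cite{Froyshov}, Remark (iii) after Corollary 1.1). In this paper we replace both hypotheses by sharp ones, and we show that without a hypothesis there is no restriction at all on the form.

We first fix notation. Unless otherwise stated, $X$ is a closed, connected, oriented smooth $4$-manifold and $l\to X$ is a nontrivial $\Z$-bundle. Put $\lambda=l\otimes\R$, and let $\X\to X$ be the corresponding double covering. The cup product defines a unimodular form $Q_{X,l}$ on $H^2(X;l)/\text{torsion}$. We write $b_q(X;l)$ for the rank of $H^q(X;l)$, and $b_+(X;l)$ for the positive index of $Q_{X,l}$. The Euler characteristic and the signature do not depend on $l$ (see \cite{Froyshov}, \S1), so
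\begin{equation}\label{eq:betti}
\begin{gathered}
\chi(X)=b_2(X;l)-2b_1(X;l),\\
b_+(X;l)-b_1(X;l)=1-b_1(X)+b_+(X).
\end{gathered}
\end{equation}
The twisted Euler class $e(\lambda)\in H^1(X;l)$ has order $2$ and reduces modulo $2$ to $w_1(\lambda)$. Its cube lies in $H^3(X;l)$. Finally, let $\tau(X)=\dim H_1(X;\Z/2)-b_1(X)$.

A negative definite form $Q_{X,l}$ is known to be diagonal in each of the following cases.
\begin{itemize}
\item[(F)] $\tau(X)+b_+(X)\le2$, and $H^2(X;l)$ has no element of order $4$ (\cite{Froyshov}, Corollary 1.1).
\item[(N)] $w_1(\lambda)^2$ is the reduction of a torsion class in $H^2(X;l)$ (\cite{N}, Theorem 1.1).
\end{itemize}
The inequality behind (N) has since been extended to families \cite{KN} and to involutions with fixed surfaces \cite{KMT,Baraglia}. These extensions all require an antilinear lift of order $2$ of the involution to the spinor bundles. For the covering involution of $\X$, a $\Spin^c$-structure with such a lift exists only when $e(\lambda)^3=0$.

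Our first theorem contains (F) and (N).

\begin{Theorem}\label{thm:main}
Suppose that $Q_{X,l}$ is negative definite, and that one of the following holds:
\begin{enumerate}
\item $e(\lambda)^3=0$; equivalently, $w_1(\lambda)^2$ is the reduction of some class in $H^2(X;l)$.
\item $b_+(X)\le 2$.
\end{enumerate}
Then $Q_{X,l}$ is diagonal. In case \textup{(1)}, moreover, $w_1(\lambda)^2$ is the reduction of a torsion class.
\end{Theorem}

Thus the torsion condition in (N) becomes part of the conclusion. Case (1) is obtained from Nakamura's inequality for $\Spin^{c_-}$-structures. The new ingredient is an extension of Elkies' theorem \cite{Elkies} from characteristic vectors to an arbitrary coset of $2L$ in a unimodular lattice $L$.

When $e(\lambda)^3\ne0$ there is no $\Spin^{c_-}$-structure, and the $\Pin^-(2)$-monopole equations cannot be written down. A $\Spin^{c_+}$-structure, however, always exists. It gives the Seiberg-Witten map of $\X$ a $\Pin(2)$-symmetry, even when $\X$ is not spin, and case (2) follows from the resulting inequality. For a definite unimodular form $Q$ of rank $n$, put
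$$
\delta(Q)=\tfrac18\bigl(n-\min\{|w^2|\ :\ w\text{ is characteristic}\}\bigr).
$$
By \cite{Elkies}, this is a nonnegative integer which vanishes only when $Q$ is diagonal. It equals $n/8$ when $Q$ is even.

\begin{Theorem}\label{thm:10/8}
Suppose that $Q_{X,l}$ is negative definite and not diagonal, and let $\delta=\delta(Q_{X,l})$. Then $b_+(X)\ge 2\delta+1$. If $\delta\ge2$, then
$$
b_+(X)\ge
\begin{cases}
2\delta+2&\text{if }\delta\equiv1,2,5,6\pmod 8,\\
2\delta+3&\text{if }\delta\equiv3,4,7\pmod 8,\\
2\delta+4&\text{if }\delta\equiv0\pmod 8.
\end{cases}
$$
\end{Theorem}

In the second part of the paper we prove the following realization theorem. Here $F_r$ is the free group of rank $r$.

\begin{Theorem}\label{thm:real}
\textup{(1)} Every unimodular symmetric bilinear form $Q$ over $\Z$ is isomorphic to $Q_{X,l}$ for some $(X,l)$. If $Q$ is even and its signature is divisible by $16$, then $X$ can be chosen to be spin.

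\textup{(2)} For each $k\ge1$ there is a pair $(X_k,l)$ with $Q_{X_k,l}\cong k(-E_8)$ and $b_+(X_k)=3k$. Moreover $\pi_1(X_1)\cong\Z/2\times F_4$.

\textup{(3)} Given $(X,l)$ and an integer $d\ge1$, there is a pair $(X',l')$ such that $Q_{X',l'}\cong Q_{X,l}$, $b_+(X')=b_+(X)$, and $e(\lambda')^3$ is divisible by $d$. In particular, every unimodular form is realized with $w_1(\lambda)^3=0$.
\end{Theorem}

The idea is as follows. For each $g$ we construct a $4$-manifold $D_g$ with a $\Z$-bundle, whose twisted second Betti number is zero, and which contains a surface of genus $g$ and square zero. Taking the fiber sum of a simply connected manifold $M$ with $D_g$, along a surface in a primitive class $u$, replaces the form of $M$ by $u^\perp/u$. Every unimodular form arises as such a subquotient.

\begin{Remark}\label{rem:sharp}
(1) There is a chain of implications
$$
e(\lambda)^2=0\ \Rightarrow\ w_1(\lambda)^2=0\ \Rightarrow\ e(\lambda)^3=0\ \Rightarrow\ w_1(\lambda)^3=0,
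$$
and $e(\lambda)^4=0$ always holds. Theorems \ref{thm:main} and \ref{thm:real} locate the exact place in this chain where diagonalization stops.

(2) For $\delta=1,2,3$ the bounds of Theorem \ref{thm:10/8} are $3,6,9$, and they are attained by $X_1,X_2,X_3$. For $\delta\ge4$ we do not determine the optimal bound; it lies between the bound of Theorem \ref{thm:10/8} and $3\delta$. When $Q_{X,l}$ is even and $\X$ is spin, the inequality $b_+(X)\ge3\delta$ is the $11/8$-conjecture for $\X$.

(3) Nakamura's second theorem (\cite{N}, Theorem 1.2) gives $b_+(X;l)\ge-\sign(X)/8$ when $w_2(X)=w_1(\lambda)^2$. By Theorem \ref{thm:real}(1), this hypothesis cannot be replaced by $w_2(X)=0$.
\end{Remark}

As applications, we settle the geography of non-diagonal definite forms in terms of the rank and $b_+(X)$, and we obtain new nonsmoothable manifolds.

\begin{Theorem}\label{thm:geography}
There is a pair $(X,l)$ with $b_+(X)=b$ and with $Q_{X,l}$ negative definite, non-diagonal and of rank $n$, if and only if $n\ge8$ and $b\ge3$.
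\end{Theorem}

\begin{Theorem}\label{thm:nonsmooth}
Let $V$ be a closed simply connected topological $4$-manifold whose form $Q_V$ is negative definite. If $1\le k\le2\delta(Q_V)$, then $V\#kD_0$ has no smooth structure.
\end{Theorem}

The paper is organized as follows. Section 2 derives the applications from Theorems \ref{thm:main}, \ref{thm:10/8} and \ref{thm:real}. Section 3 treats lifts of Stiefel-Whitney classes and proves the extension of Elkies' theorem. Section 4 constructs the $\Pin(2)$-equivariant monopole map of a $\Spin^{c_+}$-structure. Theorems \ref{thm:main} and \ref{thm:10/8} are proved in Section 5. Section 6, which uses no gauge theory, contains the proof of Theorem \ref{thm:real}.

\section{Applications}\label{sec:applications}

Theorems \ref{thm:main}, \ref{thm:10/8} and \ref{thm:real} are assumed in this section. We begin with the sharp form of (F) and with two criteria which involve only the fundamental group.

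\begin{Corollary}\label{cor:criteria}
A negative definite form $Q_{X,l}$ is diagonal in each of the following cases:
\begin{enumerate}
\item $\tau(X)+b_+(X)\le3$.
\item $b_1(X)\le 3+b_1(X;l)$.
\item The group cohomology $H^3(\pi_1(X);l)$ has no element of order $2$. This holds for all $l$ if $\pi_1(X)$ has cohomological dimension at most $2$.
\end{enumerate}
In \textup{(1)} and \textup{(2)} the number $3$ cannot be replaced by $4$.
\end{Corollary}

\begin{proof}
In case (1), either $b_+(X)\le2$ or $\tau(X)=0$. If $\tau(X)=0$, then $w_1(\lambda)$ has a lift to $H^1(X;\Z)$, so $w_1(\lambda)^2=Sq^1w_1(\lambda)=0$. By \eqref{eq:betti}, condition (2) is equivalent to $b_+(X)\le2$. In case (3), the class $e(\lambda)^3$ is pulled back from a class in $H^3(\pi_1(X);l)$ which is killed by $2$, so it vanishes. Thus Theorem \ref{thm:main} applies in all cases. The manifold $X_1$ has $\tau=1$, $b_+=3$ and $b_1=4$, which gives the last assertion.
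\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geography}]
A definite unimodular form of rank less than $8$ is diagonal, so the conditions are necessary by Theorem \ref{thm:main}(2). Conversely, take
$$
X=X_1\#(n-8)\overline{\CP}{}^2\#(b-3)(T^2\times S^2),
$$
and extend the bundle on $X_1$ so that it is nontrivial on each copy of $T^2\times S^2$. These copies have $b_+=1$ and twisted second Betti number $0$. Hence $b_+(X)=b$ and $Q_{X,l}\cong-E_8\oplus(n-8)\langle-1\rangle$.
\end{proof}

The manifold $D_0$ is defined in \S\ref{subsec:block}. It is obtained by gluing in pairs the four boundary components, all copies of $\RP^3$, of a manifold $D_0^\circ$. By Lemma \ref{lem:block}, it has $b_+(D_0)=1$ and $\tau(D_0)=1$, and it carries a $\Z$-bundle $l_0$ with $b_2(D_0;l_0)=0$.

\begin{proof}[Proof of Theorem \ref{thm:nonsmooth}]
Let $X=V\#kD_0$, and let $l$ be trivial on $V$ and equal to $l_0$ on each $D_0$. Then $Q_{X,l}\cong Q_V$, $\delta(Q_V)\ge1$ and $b_+(X)=k\le2\delta(Q_V)$. A smooth structure on $X$ would contradict Theorem \ref{thm:10/8}.
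\end{proof}

\begin{Remark}
For $k\ge2$ neither (F) nor (N) applies to $X=V\#kD_0$, whatever bundle $l$ is chosen. Indeed $\tau(X)+b_+(X)=2k$. If $l$ is trivial on a copy of $D_0^\circ$, then $Q_{X,l}$ is indefinite by Lemma \ref{lem:block}(3). Otherwise $w_1(\lambda)^3$ is nonzero on a copy of $\RP^3$. By Freedman's theorem \cite{FQ} we may take $Q_V=-E_8\oplus\langle-1\rangle$ with vanishing Kirby-Siebenmann invariant, and $k=2$. Then $w_2(X)$ is nonzero on a spherical class, so the $10/8$-inequalities of \cite{Furuta} and \cite{N} do not apply to $X$ or to its coverings either.
\end{Remark}

\section{Characteristic classes and lattices}\label{sec:lattice}

\subsection{Lifts of Stiefel-Whitney classes}

Write $[C]_2\in H^2(X;\Z/2)$ for the reduction of $C\in H^2(X;l)$. We call $C$ a \emph{lift} of $[C]_2$.

\begin{Lemma}\label{lem:cube}
The class $w_1(\lambda)^2$ has a lift if and only if $e(\lambda)^3=0$.
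\end{Lemma}

\begin{proof}
Let $\beta\colon H^2(X;\Z/2)\to H^3(X;l)$ be the Bockstein homomorphism of $0\to l\to l\to\Z/2\to0$. It suffices to show $\beta(w_1(\lambda)^2)=e(\lambda)^3$, and we may do so for the universal bundle over $\RP^\infty$. There $H^2(\RP^\infty;l)=0$ and $H^3(\RP^\infty;l)=\Z/2$. Both sides are nonzero: the left side because $\beta$ is injective, and the right side because it reduces to $w_1(\lambda)^3$.
\end{proof}

We use two results from \cite{N}. The first is topological. The second is the consequence of the $\Pin^-(2)$-monopole equations on which (N) rests.

\begin{Lemma}[\cite{N}, Lemma 5.2]\label{lem:w2}
Every characteristic element of $Q_{X,l}$ is represented by a lift of $w_2(X)$. In particular $w_2(X)$ has a lift.
\end{Lemma}

\begin{Theorem}[\cite{N}, Theorem 5.3]\label{thm:N}
If $b_+(X;l)=0$, then $|C^2|\ge b_2(X;l)$ for every lift $C$ of $w_2(X)+w_1(\lambda)^2$.
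\end{Theorem}

\subsection{An extension of Elkies' theorem}

The classes in Theorem \ref{thm:N} need not be characteristic. We therefore need the next proposition. For characteristic $c$ it is Elkies' theorem \cite{Elkies}. Our proof adapts his theta function argument to the group $\Gamma(2)$, where a third cusp has to be controlled.

\begin{Proposition}\label{prop:lattice}
Let $L$ be a positive definite unimodular lattice of rank $n$, and let $c\in L$. If $x\cdot x\ge n$ for all $x\in c+2L$, then $L\cong\Z^n$ and $c$ is characteristic.
\end{Proposition}

\begin{proof}
For $z$ in the upper half plane $\mathfrak H$, put
$$
A(z)=\sum_{x\in c/2+L}e^{\pi iz\,x\cdot x},\qquad
B(z)=\sum_{x\in L}(-1)^{c\cdot x}e^{\pi iz\,x\cdot x}.
$$
For $L=\Z$ and $c=1$ these are Jacobi's functions $\theta_2$ and $\theta_4$, which have no zeros in $\mathfrak H$. Since $L$ is self-dual, Poisson summation gives
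\begin{equation}\label{eq:poisson}
A(-1/z)=(z/i)^{n/2}B(z),\qquad \theta_2(-1/z)=(z/i)^{1/2}\theta_4(z).
\end{equation}
Let $R=A/\theta_2^n$. This function is holomorphic on $\mathfrak H$, and $R(-1/z)=B(z)/\theta_4(z)^n$.

For $x\in c/2+L$ we have $x\cdot x\in (c\cdot c)/4+\Z$. Hence $R(z+2)=i^{c\cdot c-n}R(z)$. Also $B$ and $\theta_4$ have period $2$. So $R^4$ is invariant under $z\mapsto z+2$ and under its conjugate by $z\mapsto-1/z$. These two maps generate $\Gamma(2)/\{\pm1\}$. Thus $R^4$ descends to $\mathfrak H/\Gamma(2)$, which is a sphere punctured at the three cusps $\infty,0,1$.

We check that $R$ is bounded near each cusp. Let $z=s+it$ with $|s|\le1$ and $t\to\infty$. The hypothesis gives $A(z)=O(e^{-\pi nt/4})$, while $|\theta_2(z)|\sim2e^{-\pi t/4}$. So $R$ is bounded near $\infty$. At the cusp $0$ we have $R(-1/z)\to1$. For the cusp $1$, put $t'=|z|^2/t$, so that $t'\sim t$ and the imaginary part of $1-1/z$ is $1/t'$. Estimating term by term and using \eqref{eq:poisson}, we get
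$$
|A(1-1/z)|\le A(i/t')=(t')^{n/2}B(it')=O(t^{n/2}).
$$
Since $\theta_2(z+1)=e^{\pi i/4}\theta_2(z)$, we also have $|\theta_2(1-1/z)|=|z|^{1/2}|\theta_4(z)|\sim t^{1/2}$. So $R$ is bounded near $1$.

It follows that $R$ is constant, and the limit at $0$ shows that $R=1$. Therefore $B=\theta_4^n$, and comparing the coefficients of $e^{\pi iz}$ gives
$$
\sum_{x\in L,\ x\cdot x=1}(-1)^{c\cdot x}=-2n.
$$
Two unit vectors in an integral lattice are equal, opposite or orthogonal, so there are at most $2n$ of them. Hence there are exactly $2n$, and $c\cdot x$ is odd for each of them. This proves the proposition.
\end{proof}

\section{$\Spin^{c_+}$-structures and the monopole map}\label{sec:monopole}

The $\Spin^{c_+}$-structures are introduced in a remark in \cite{N}, \S3(iii), where it is noted that they give a lift of order $4$ of the covering involution. Antilinear lifts with square $-1$ are called Quaternionic structures by Baraglia and Hekmati \cite{BH}. We give the details that we need.

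\subsection{$\Spin^{c_+}$-structures}

Write $\OO(2)=\U(1)\cup\kappa\U(1)$, where $\kappa$ is complex conjugation. Let $\Pin^+(2)$ be a copy of $\OO(2)$, regarded as a double covering of $\OO(2)$ by $z\mapsto z^2$ and $\kappa\mapsto\kappa$. Then
$$
\Spin^{c_+}(4)=\Spin(4)\times_{\{\pm1\}}\Pin^+(2)
$$
is a double covering of $\SO(4)\times\OO(2)$, with identity component $\Spin^c(4)$. Fix a metric on $X$ and let $\mathrm{Fr}(X)$ be the oriented frame bundle. For an $\OO(2)$-bundle $E\to X$, a \emph{$\Spin^{c_+}$-structure} on $(X,E)$ is a lift $P$ of $\mathrm{Fr}(X)\times_XE$ to $\Spin^{c_+}(4)$.

The $\OO(2)$-bundles $E$ with $\det E=\lambda$ are classified by their twisted Euler classes $\tilde c_1(E)\in H^2(X;l)$, and $[\tilde c_1(E)]_2=w_2(E)$ (\cite{Froyshov}, \S2).

\begin{Lemma}\label{lem:exist}
If $\tilde c_1(E)$ is a lift of $w_2(X)$, then $(X,E)$ has a $\Spin^{c_+}$-structure.
\end{Lemma}

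\begin{proof}
The extension $\Pin^+(2)\to\OO(2)$ is nontrivial over $\U(1)$ and splits over $\{1,\kappa\}$. The only class in $H^2(B\OO(2);\Z/2)=\langle w_2,w_1^2\rangle$ with these two properties is $w_2$. So the obstruction to a lift is $w_2(X)+w_2(E)=0$.
\end{proof}

\subsection{The lift of the covering involution}

Fix such a structure $P$, and put $C=\tilde c_1(E)$. Since $P/\Spin^c(4)=\X$, the bundle $P\to\X$ is a $\Spin^c$-structure on $\X$. Its determinant line bundle $\mathcal L$ is the pull-back of $E$, so
\begin{equation}\label{eq:c1}
c_1(\mathcal L)^2=2C^2.
\end{equation}
Its spinor bundles are $S^\pm=P\times_{\Spin^c(4)}\HH$. Here $g=[q_+,q_-,z]$, with $q_\pm\in\SP(1)$ and $z\in\U(1)$, acts by $g\cdot\phi=q_\pm\phi z$, and the complex structure is right multiplication by $i$.

Let $\iota$ be the covering involution of $\X$, and let $J=[1,1,\kappa]\in\Spin^{c_+}(4)$. Then $J^2=1$ and $JgJ=\bar g$, where $\bar g=[q_+,q_-,\bar z]$. Since $(g\cdot\phi)j=\bar g\cdot(\phi j)$, the formula
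$$
I[p,\phi]=[pJ,\phi j]
$$
defines a map $I\colon S^\pm\to S^\pm$ covering $\iota$. It is antilinear and isometric, and $I^2=-1$. It is compatible with Clifford multiplication by real tangent vectors, because that is given by quaternion multiplication on the left.

A connection on $E$, together with the Levi-Civita connection, gives a $J$-invariant connection on $P$. The induced $\Spin^c$-connection on $\X$ is preserved by $I$. We denote the corresponding connection on $\mathcal L$ by $A_0$. Its curvature is the pull-back of a form in $\Omega^2(X;i\lambda)$.

\subsection{The monopole map}

From now on assume $b_+(X;l)=0$. Then $d^+\colon\Omega^1(X;i\lambda)\to\Omega^+(X;i\lambda)$ is surjective, so we can choose the connection on $E$ with $F_{A_0}^+=0$. On $\X$, consider the Hilbert spaces
$$
\mathcal V=L^2_5\bigl(i\,\im d^*\oplus\Gamma(S^+)\bigr),\qquad
\mathcal W=L^2_4\bigl(i\Omega^+(\X)\oplus\Gamma(S^-)\bigr),
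$$
where $\im d^*$ is the space of coexact $1$-forms. Define $\mu\colon\mathcal V\to\mathcal W$ by
$$
\mu(a,\Phi)=\bigl(d^+a-q(\Phi),\ D_{A_0}\Phi+\tfrac12\rho(a)\Phi\bigr).
$$
Here $\rho$ is Clifford multiplication, and $q$ is the usual quadratic map, modeled on $\phi\mapsto\phi i\bar\phi$.

Let $G=\Pin(2)=\U(1)\cup j\U(1)\subset\SP(1)$. Let $\U(1)$ act on spinors by scalars and on forms trivially, and let $j$ act by
$$
j\Phi=I\circ\Phi\circ\iota,\qquad ja=-\iota^*a.
$$
This is a $G$-action because $I$ is antilinear and $I^2=-1$. The operators $d^+$ and $D_{A_0}$ commute with it. Since $a$ is imaginary, $j(\rho(a)\Phi)=\rho(ja)(j\Phi)$. Since $jij^{-1}=-i$, we have $q(j\Phi)=-\iota^*q(\Phi)$. Hence $\mu$ is $G$-equivariant.

Let $\R$, $\Rt$ and $\HH$ denote the trivial representation, the sign representation of $G/\U(1)$, and the standard representation of $G$. For a representation $U$, let $S^U$ be its one-point compactification.

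\begin{Proposition}\label{prop:approx}
Let $b=b_+(X)$ and $p=(C^2+b_2(X;l))/8$, and suppose $p\ge0$. Then there are an integer $m\ge0$, a representation $V_0=\R^s\oplus\Rt^t$, and a $G$-map
$$
f\colon S^{V_0\oplus\HH^{m+p}}\longrightarrow S^{V_0\oplus\Rt^b\oplus\HH^m}
$$
whose restriction to $S^{V_0}$ is the inclusion.
\end{Proposition}

\begin{proof}
The map $\mu$ is the sum of the Fredholm operator $\mu_0=d^+\oplus D_{A_0}$ and a compact map. It is a restriction of the monopole map of Bauer and Furuta, so preimages of bounded sets are bounded (\cite{BF}, Proposition 3.1). We may therefore apply the equivariant finite dimensional approximation of \cite{BF}, \S2. For a sufficiently large finite dimensional invariant subspace $W\subset\mathcal W$, and $V=\mu_0^{-1}(W)$, it gives a $G$-map $f\colon S^V\to S^W$. This map is the composite of $\mu$ with a retraction onto $S^W$. We take $W$ to be the sum of a space of forms and a space of spinors, and to contain the cokernel of $\mu_0$.

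On forms $\U(1)$ acts trivially, so the part $V_0$ of $V$ consisting of forms is a sum of copies of $\R$ and $\Rt$. On $V_0$ we have $f=\mu=d^+$. The operator $d^+$ is injective on coexact forms, and its cokernel is $iH^+(\X)$. Now
$$
H^+(\X)=H^+(X)\oplus H^+(X;\lambda)=H^+(X).
$$
So $\iota^*$ is the identity on $H^+(\X)$, and the cokernel is $\Rt^b$.

The spinor parts of $V$ and $W$ are sums of copies of $\HH$. By \eqref{eq:c1} and $\sign(\X)=2\sign(X)=-2b_2(X;l)$, the complex index of $D_{A_0}$ is $(c_1(\mathcal L)^2-\sign(\X))/8=2p$. Hence their quaternionic dimensions differ by $p$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:10/8}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:10/8}}

By Lemma \ref{lem:w2}, there is a lift $C$ of $w_2(X)$ which represents a shortest characteristic element. Take $E$ with $\tilde c_1(E)=C$. Lemma \ref{lem:exist} and Proposition \ref{prop:approx} give a $G$-map $f\colon S^V\to S^W$ with $p=\delta\ge1$ and $b=b_+(X)$. The only difference from the map of a spin manifold in \cite{Furuta} is the trivial summand $\R^s$.

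We first prove $b\ge2p+1$ by Furuta's argument, in the form given by Bryan \cite{Bryan}. Regard $f\wedge f$ as a map between the spheres of the complex representations $V'=V\otimes\C$ and $W'=W\otimes\C$. Let $\alpha\in R(G)$ be its $K$-theoretic degree. For $g\in G$, tom Dieck's formula (\cite{Dieck}, pp.~254--255) states that
$$
\tr_g\alpha=d_g\,\frac{\det(1-g\mid (W'_g)^\perp)}{\det(1-g\mid (V'_g)^\perp)}.
$$
Here $V'_g$ and $W'_g$ are the fixed subspaces of $g$, and $d_g$ is the degree of the map between their spheres, taken to be $0$ if the dimensions differ.

For $g=j$ both fixed subspaces are $\R^s\otimes\C$, and $d_j=1$. The determinant of $1-j$ is $2$ on $\Rt\otimes\C$ and $4$ on $\HH\otimes\C$. Therefore
$$
\tr_j\alpha=2^{b-2p}.
$$
This is an algebraic integer, so $b\ge2p>0$. For $1\ne g\in\U(1)$ the fixed subspaces then have different dimensions, so the character of $\alpha$ vanishes on $\U(1)$. The irreducible complex representations of $G$ are $\C$, $\Rt\otimes\C$, and two-dimensional ones with characters $z^k+z^{-k}$ on $\U(1)$, one for each $k\ge1$. It follows that $\alpha$ is an integer multiple of $\C-\Rt\otimes\C$. Thus $\tr_j\alpha$ is even, and $b\ge2p+1$.

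For the refinement we use the following theorem of Hopkins, Lin, Shi and Xu. Stable maps are taken in a complete $G$-universe.

\begin{Theorem}[\cite{HLSX}, Theorem 1.21]\label{thm:HLSX}
Let $p\ge2$. Suppose there is a stable $G$-map $S^{\HH^p}\to S^{\Rt^b}$ whose composite with the inclusion $S^0\to S^{\HH^p}$ is the inclusion $S^0\to S^{\Rt^b}$. Then $b\ge2p+2$ if $p\equiv1,2,5,6$, $b\ge2p+3$ if $p\equiv3,4,7$, and $b\ge2p+4$ if $p\equiv0\pmod8$.
\end{Theorem}

We check that the stable class of $f$ satisfies this hypothesis. Put $U=V_0\oplus\HH^m$. We must show that $f|_{S^U}$ is $G$-homotopic to the inclusion $S^U\to S^{U\oplus\Rt^b}$. The two maps agree on $S^{V_0}$, and $G$ acts freely on $U\setminus V_0$. So $S^U$ is obtained from $S^{V_0}$ by attaching cells $G\times D^k$ with $k<\dim U$. The obstructions to a $G$-homotopy relative to $S^{V_0}$ have coefficients in the groups $\pi_k(S^{U\oplus\Rt^b})$, which are zero. Theorem \ref{thm:HLSX} now completes the proof. \qed

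\subsection{Proof of Theorem \ref{thm:main}}

Case (2) is immediate from Theorem \ref{thm:10/8}, since a non-diagonal form has $\delta\ge1$.

In case (1), the two formulations agree by Lemma \ref{lem:cube}. Let $v$ be a lift of $w_1(\lambda)^2$, and let $w$ be a lift of $w_2(X)$, which exists by Lemma \ref{lem:w2}. Let $L$ be the lattice $H^2(X;l)/\text{torsion}$ with the form $-Q_{X,l}$, and let $\bar v,\bar w\in L$ be the images of $v,w$. Every class in $w+v+2H^2(X;l)$ is a lift of $w_2(X)+w_1(\lambda)^2$. By Theorem \ref{thm:N}, the vector $c=\bar w+\bar v$ satisfies the hypothesis of Proposition \ref{prop:lattice}. Hence $L\cong\Z^n$ and $c$ is characteristic.

By Wu's formula $\bar w$ is also characteristic, so $\bar v\in2L$. Thus $v-2y$ is a torsion class for some $y\in H^2(X;l)$, and it is a lift of $w_1(\lambda)^2$. \qed

\section{Proof of Theorem \ref{thm:real}}\label{sec:real}

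In this section $H_*(\,\cdot\,;\lambda)$ denotes homology with twisted real coefficients. It is the $(-1)$-eigenspace of the covering involution on the real homology of the double covering. By Poincar\'e duality we regard $Q_{X,l}$ as the intersection form on $H_2(X;l)/\text{torsion}$. We will identify it by the following observation.

\begin{Lemma}\label{lem:identify}
Suppose that $b_2(X;l)=n$ and that some classes $x_1,\dots,x_n\in H_2(X;l)$ have a unimodular intersection matrix $Q$. Then $Q_{X,l}\cong Q$.
\end{Lemma}

\begin{proof}
The classes span a sublattice of finite index, and the square of the index divides $\det Q=\pm1$.
\end{proof}

\subsection{The manifolds $D_g$}\label{subsec:block}

Let $\Sigma\subset\R^3$ be a closed surface of genus $g\ge0$, invariant under the rotation $h$ through $\pi$ about an axis which meets $\Sigma$ in $2g+2$ points. Then $\Sigma/h$ is a sphere, so $h$ acts on $H_1(\Sigma;\R)$ as $-1$. Let $r$ be the rotation of $S^2$ through $\pi$ about the polar axis, and let $\varrho$ be the reflection in the equator.

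The involution $\sigma=h\times r$ of $\Sigma\times S^2$ has $4g+4$ fixed points, and it commutes with $1\times\varrho$. Remove small open round balls of equal radius about the fixed points, and divide by $\sigma$. The result is an oriented manifold $D_g^\circ$ whose boundary consists of $4g+4$ copies of $\RP^3$. The map $1\times\varrho$ reverses the orientation and exchanges the northern and southern boundary components. Use it to glue these components in pairs, and call the resulting closed oriented manifold $D_g$. Equivalently, $D_g$ is the double of the northern half $B_g$ of $D_g^\circ$.

The double covering of $D_g^\circ$ defines a $\Z$-bundle. It descends, by means of $1\times\varrho$, to a $\Z$-bundle $l_g$ on $D_g$, which is nontrivial on each $\RP^3$.

Fix a point $y$ on the equator. The surface $\Sigma\times\{y\}$ is disjoint from its image under $\sigma$. So it projects to an embedded surface $\Sigma'\subset D_g$ with trivial normal bundle, near which $l_g$ is trivial. Let $N_g$ be the complement of an open tubular neighborhood of $\Sigma'$.

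\begin{Lemma}\label{lem:block}
\begin{enumerate}
\item $D_g$ is spin.
\item $\chi(N_g)=-(2g+2)$ and $b_1(N_g)=2g+2$. The map $H_1(\partial N_g;\R)\to H_1(N_g;\R)$ is zero, and the map $H_1(\partial N_g;\R)\to H_1(N_g;\lambda)$ is an isomorphism.
\item $\pi_1(D_0^\circ)=\Z/2$, and the form on $H_2(D_0^\circ;\R)$ is hyperbolic of rank $2$. Moreover $b_+(D_0)=1$, $\tau(D_0)=1$ and $b_2(D_0;l_0)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The outward normal of $\Sigma$ is $h$-invariant, so $T\Sigma\oplus\R\cong\Sigma\times\R^3$ equivariantly. The northern hemisphere is a disk on which $r$ acts as $-1$. Therefore $TB_g\oplus\R\cong\R\oplus\lambda^{\oplus4}$, and $w_2(B_g)=6w_1(\lambda)^2=0$. The double of a spin manifold is spin.

(2) Let $N_g^\circ\subset D_g^\circ$ be $N_g$ cut open along the copies of $\RP^3$. Its double covering is $\Sigma\times A$ with $4g+4$ balls removed, where the annulus $A$ is $S^2$ minus two open disks about $y$ and $r(y)$. Hence $\chi(N_g)=\chi(N_g^\circ)=-(2g+2)$.

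The rotation $r$ preserves the orientation of $A$ and exchanges its boundary circles, so it acts on $H_1(A;\R)$ as $-1$. Thus $\sigma$ acts on $H_1(\Sigma\times A;\R)$ as $-1$, and
$$
H_1(N_g^\circ;\R)=0,\qquad H_1(N_g^\circ;\lambda)=H_1(\Sigma\times A;\R).
$$
Since $\partial N_g$ lifts to a boundary component of $\Sigma\times A$, the map $H_1(\partial N_g;\R)\to H_1(N_g^\circ;\lambda)$ is an isomorphism.

The antipodal map acts trivially on $H_*(S^3;\R)$. So $H_*(\RP^3;\lambda)=0$, and $\RP^3$ is a real homology sphere. By the Mayer-Vietoris sequence, the $2g+2$ gluings leave $H_*(\,\cdot\,;\lambda)$ unchanged, and each of them raises $b_1$ by one. This proves (2).

(3) The double covering of $D_0^\circ$ is $S^2\times S^2$ with four balls removed, and $\sigma$ acts trivially on its second homology. This gives the statements on $D_0^\circ$, together with $H_2(D_0^\circ;\lambda)=0$. The two gluings change neither $H_2(\,\cdot\,;\R)$ nor $H_2(\,\cdot\,;\lambda)$, and van Kampen's theorem gives $\pi_1(D_0)=\Z/2\times F_2$.
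\end{proof}

\subsection{Fiber sums}

Let $M$ be a closed simply connected oriented smooth $4$-manifold. Suppose that its intersection form splits as $Q\oplus Q'$, where $Q$ has rank $n$ and $Q'$ has rank $2m\ge2$. Let $\Sigma_1,\dots,\Sigma_m\subset M$ be disjoint connected oriented surfaces of square zero, whose classes are linearly independent and lie in the summand $Q'$. Let $g_i$ be the genus of $\Sigma_i$, and let $M_0$ be the complement of open tubular neighborhoods of the surfaces. Form the fiber sum
$$
X=M_0\cup N_{g_1}\cup\dots\cup N_{g_m},
$$
using for each $i$ an orientation-reversing isomorphism between the normal disk bundles of $\Sigma_i$ and of $\Sigma'\subset D_{g_i}$. Let $l$ be trivial on $M_0$ and equal to $l_{g_i}$ on $N_{g_i}$.

\begin{Proposition}\label{prop:sum}
We have $Q_{X,l}\cong Q$ and
$$
b_+(X)=b_+(Q)+\sum_{i=1}^m(2g_i+1).
$$
If $M$ is spin, the gluing maps can be chosen so that $X$ is spin.
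\end{Proposition}

\begin{proof}
Consider the exact sequence
$$
H_2(M_0;\Z)\to H_2(M;\Z)\to\Z^m\to H_1(M_0;\Z)\to0,
$$
whose second map is given by intersection with the $\Sigma_i$. Since the classes of the $\Sigma_i$ are independent, $H_1(M_0;\R)=0$. Since they are orthogonal to $Q$, a basis of $Q$ lifts to $H_2(M_0;\Z)$. As $l$ is trivial on $M_0$, we obtain $n$ classes in $H_2(X;l)$ with intersection matrix $Q$.

Next we apply the Mayer-Vietoris sequence with coefficients in $\lambda$. By Lemma \ref{lem:block}(2), the map
$$
\bigoplus_iH_1(\partial N_{g_i};\R)\to H_1(M_0;\R)\oplus\bigoplus_iH_1(N_{g_i};\lambda)
$$
is surjective. Also $H_0(N_{g_i};\lambda)=0$. So $H_1(X;\lambda)$ is the kernel of $\bigoplus_iH_0(\partial N_{g_i};\R)\to H_0(M_0;\R)$, and $b_1(X;l)=m-1$. The same sequence with trivial coefficients gives $b_1(X)=\sum_i(2g_i+2)$. Finally,
$$
\chi(X)=\chi(M)-\sum_i(2-2g_i)-\sum_i(2g_i+2)=n+2-2m.
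$$
By the first equation of \eqref{eq:betti}, $b_2(X;l)=n$. Hence $Q_{X,l}\cong Q$ by Lemma \ref{lem:identify}. The second equation of \eqref{eq:betti} gives the value of $b_+(X)$.

Suppose that $M$ is spin. By Lemma \ref{lem:block}(1), each $D_{g_i}$ is spin as well. The spin structures on $\Sigma_i\times D^2$ form a torsor over $H^1(\Sigma_i;\Z/2)$. Rotating the fibers by a map $\Sigma_i\to\SO(2)$ changes a spin structure by the reduction of the class of that map in $H^1(\Sigma_i;\Z)$. Every class in $H^1(\Sigma_i;\Z/2)$ is such a reduction. So the gluing maps can be chosen to match the spin structures ({\it cf.} \cite{Gompf}, \S1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}\textup{(1)}]
We use the classification of indefinite unimodular forms \cite{Serre}. The form $Q\oplus\langle1\rangle\oplus\langle-1\rangle$ is odd and indefinite. So it is the form of a connected sum $M$ of copies of $\CP^2$ and $\overline{\CP}{}^2$. The sum of the last two basis vectors has square zero. Represent it by a connected embedded surface, and apply Proposition \ref{prop:sum} with $m=1$.

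Now let $Q$ be even of signature $16k$, and let $H$ be the hyperbolic form. For $m>3|k|$, the form $Q\oplus mH$ is that of a connected sum $M$ of copies of $S^2\times S^2$ and $|k|$ suitably oriented $K3$ surfaces. Choose a nonzero class of square zero in each of the $m$ summands $H$, and represent these classes by transverse connected embedded surfaces $\Sigma_i$. Their intersection numbers vanish. A pair of intersection points of $\Sigma_i$ and $\Sigma_j$ with opposite signs can be removed by adding to $\Sigma_j$ a tube along an arc in $\Sigma_i$ which avoids all other intersection points. So we may assume that the surfaces are disjoint, and Proposition \ref{prop:sum} gives a spin manifold $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}\textup{(2)}]
The form of the rational elliptic surface $E(1)=\CP^2\#9\overline{\CP}{}^2$ splits as $-E_8\oplus Q'$, where $Q'$ is spanned by a fiber and a section (see \cite{GS}, \S3.1). Apply Proposition \ref{prop:sum} to the connected sum of $k$ copies of $E(1)$, with one regular fiber in each copy. All the $g_i$ are equal to $1$. So the resulting manifold $X_k$ has $Q_{X_k,l}\cong k(-E_8)$ and $b_+(X_k)=3k$.

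Let $k=1$. Then $M_0$ is simply connected, because the section provides a disk bounded by a meridian of the fiber. The double covering of $M_0\cup N_1^\circ$ is
\begin{equation}\label{eq:K3}
M_0\cup(T^2\times A)\cup M_0
\end{equation}
with eight balls removed, and this is simply connected. Hence $\pi_1(M_0\cup N_1^\circ)=\Z/2$, and each of the eight boundary components carries this group. Gluing them in four pairs gives $\pi_1(X_1)\cong\Z/2\times F_4$.
\end{proof}

\begin{Remark}
The manifold \eqref{eq:K3} is a fiber sum of two copies of $E(1)$, hence a $K3$ surface. The involution on it has eight fixed points and exchanges two copies of $-E_8$. This is the behavior of a Nikulin involution described by Morrison \cite{Morrison}, which suggested the construction.
\end{Remark}

\subsection{Making $e(\lambda)^3$ divisible}

\begin{proof}[Proof of Theorem \ref{thm:real}\textup{(3)}]
The sequence of coefficient bundles $0\to\Z\to\Z[\Z/2]\to l\to0$ gives an exact sequence
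$$
H_1(\X;\Z)\to H_1(X;l)\to H_0(X;\Z)\overset{2}{\to}H_0(\X;\Z).
$$
So the first map is surjective, and the Poincar\'e dual of $e(\lambda)^3$ is represented by an embedded circle $\gamma\subset X$ on which $l$ is trivial. Let $X^-$ be the complement of an open tubular neighborhood of $\gamma$. Then $e(\lambda)^3$ vanishes on $X^-$.

Let $Z$ be the complement in $S^1\times S^3$ of an open tubular neighborhood of an embedded circle which winds $d$ times around $S^1$. Then $\partial Z\cong S^1\times S^2$, and $H_1(\partial Z;\Z)\to H_1(Z;\Z)\cong\Z$ is injective with image $d\Z$. Form the oriented manifold $X'=X^-\cup_\partial Z$, and let $l'$ be equal to $l$ on $X^-$ and trivial on $Z$.

The class $e(\lambda')^3$ vanishes on both $X^-$ and $Z$. So it lies in the image of the Mayer-Vietoris map $H^2(\partial Z;\Z)\to H^3(X';l')$. Its Poincar\'e dual therefore comes from $H_1(\partial Z;\Z)$. The map $H_1(\partial Z;\Z)\to H_1(X';l')$ factors through $H_1(Z;\Z)$, so $e(\lambda')^3$ is divisible by $d$. For $d=2$, its reduction $w_1(\lambda')^3$ is zero.

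It remains to compare the forms. Removing a circle from a $4$-manifold does not change the first homology with any local coefficients, and $H_q(\partial Z;\R)\to H_q(Z;\R)$ is an isomorphism for $q=0,1$. Hence $b_1(X')=b_1(X)$ and $b_1(X';l')=b_1(X;l)$. Since $\chi(X')=\chi(X)$, equation \eqref{eq:betti} gives $b_2(X';l')=b_2(X;l)$. By general position, every class in $H_2(X;l)$ comes from $X^-$. So Lemma \ref{lem:identify} gives $Q_{X',l'}\cong Q_{X,l}$, and then \eqref{eq:betti} gives $b_+(X')=b_+(X)$.
\end{proof}

\end{document}
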